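# Turán's Problem in Several Variables: Every Hypersurface Is Nearly Smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turán asked whether every integer polynomial lies within an absolutely bounded distance of an irreducible polynomial of no larger degree. We answer this question affirmatively for polynomials in two or more variables. More precisely, we prove the following.

I. Over any field, a polynomial of degree $d$ in $r\ge2$ variables can be turned into an absolutely irreducible polynomial of degree $d$ by changing at most $C$ coefficients. Here $C$ is independent of the field, of $r$, and of $d$. Over $\mathbb Z$, each of these coefficients need only be increased by $1$.

II. Over a finite field, any form of large degree in $r+1$ variables can be made nonsingular by changing $O(r^4\log 2r)$ coefficients.

We also show that the density in Poonen's Bertini theorem is attained, to any prescribed accuracy, by perturbing an arbitrary form in boundedly many coefficients. The main tool is an estimate for the values of random sparse polynomials, obtained by counting roots on average. Turán's original question, in one variable, is not settled here.

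## 1. Introduction and Main Results

Almost all polynomials are irreducible, but it is much harder to show that irreducible polynomials occur near **every** polynomial. Let $\|f\|_1$ denote the sum of the absolute values of the coefficients of $f$. In the 1960s Turán asked whether there is an absolute constant $C$ such that each $f\in\mathbb Z[x]$ admits an irreducible $g\in\mathbb Z[x]$ with $\deg g\le\deg f$ and $\|f-g\|_1\le C$ (see [Sch67]).

Schinzel [Sch70] showed that $C=3$ works if the degree of $g$ is unrestricted, and Banerjee and Filaseta [BF10] lowered the degree needed. With the degree restriction, computations modulo small primes give $C=5$ up to degree $40$ [FM12]. These computations lead to the same question over a finite field, where distance means the number of coefficients changed [LRW07].

We consider both questions in several variables. We know of no earlier bound in this setting that is independent of the degree.

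### 1.1. Irreducibility

Let $\operatorname{wt}(f)$ denote the number of nonzero terms of $f$. Degree always means total degree. A polynomial over a field $k$ is **absolutely irreducible** if it is irreducible over the algebraic closure $\bar k$.

**Theorem 1.** *There is an absolute constant $C$ such that the following hold for all $r\ge2$ and $d\ge1$.*

1. *For every field $k$ and every $f\in k[x_1,\dots,x_r]$ of degree at most $d$, there is an absolutely irreducible $g\in k[x_1,\dots,x_r]$ of degree $d$ with $\operatorname{wt}(f-g)\le C$.*
2. *For every $f\in\mathbb Z[x_1,\dots,x_r]$ of degree $d$, there is an absolutely irreducible $g\in\mathbb Z[x_1,\dots,x_r]$ of degree $d$ with $\|f-g\|_1\le C$. For $d\ge40000$, one can take $C=969$ here.*

The difficulty in assertion (1) lies in fields that are small compared with $d$. Over large fields one can move in a pencil and use the bounds of Stein [Ste89] and Lorenzini [Lor93] on the number of reducible members. Newton polytope criteria [Gao01] work over every field, but they require an indecomposable polytope, whereas $f$ may be dense. Over $\mathbb F_2$, moreover, no fixed list of perturbations can serve in all degrees.

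**Example 1.** Given $s_1,\dots,s_M\in k[x,y]$, pick distinct monic irreducible $u_1,\dots,u_M\in k[x]$. By the Chinese Remainder Theorem, there are $f$ of arbitrarily large degree with $f\equiv-s_i \pmod{u_i}$ for all $i$. Then every $f+s_i$ is reducible. ∎

### 1.2. Smoothness

Call a form $F\in k[x_0,\dots,x_r]$ **nonsingular** if $F$ and its partial derivatives have no common zero in $\mathbb P^r(\bar k)$. For small fields, we deduce Theorem 1 from the following stronger statement. Throughout, $q$ is a power of a prime $p$.

**Theorem 2.** *Let $r\ge1$ and $d\ge5000r^2p$. For every form $F\in\mathbb F_q[x_0,\dots,x_r]$ of degree $d$ (possibly zero), there is a nonsingular form $G$ of degree $d$ over $\mathbb F_q$ with*
$$\operatorname{wt}(F-G)\le107\,r^4\log_2(2r).$$
*For $r=2$, the bound can be replaced by $969$.*

**Remark 1.** Some dependence on $r$ is necessary. A nonsingular form contains, for each $i$, a monomial divisible by $x_i^{d-1}$. So for $F=0$ and $d\ge3$, at least $r+1$ changes are needed. ∎

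Now let $X\subseteq\mathbb P^r$ be a smooth quasiprojective variety of pure dimension $m$ over $\mathbb F_q$. Say that a form $G$ is **transverse** to $X$ if the scheme $X\cap\{G=0\}$ is empty or smooth of dimension $m-1$. Poonen [Poo04] proved that, as $d\to\infty$, the proportion of forms of degree $d$ that are transverse to $X$ tends to
$$\zeta_X(m+1)^{-1}=\prod_{P\in X\text{ closed}}\bigl(1-q^{-(m+1)\deg P}\bigr)>0.$$
Error terms were obtained by Bucur and Kedlaya [BK12], and an analogue for irreducibility by Charles and Poonen [CP16]. These theorems average over all forms of degree $d$, so they say nothing about the neighbors of a given form. Our last result shows that Poonen's density already appears near every form.

**Theorem 3.** *Let $X$ be as above and let $\eta>0$. There is a constant $C(X,\eta)$ with the following property. For each sufficiently large $d$, there is a random form $S$ of degree $d$, always satisfying $\operatorname{wt}(S)\le C(X,\eta)$, such that for **every** form $F$ of degree $d$ over $\mathbb F_q$,*
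$$\Bigl|\Pr\bigl[F+S\text{ is transverse to }X\bigr]-\zeta_X(m+1)^{-1}\Bigr|<\eta.$$

Taking $F=0$, we see that in every large degree $X$ has a smooth hypersurface section whose equation has a bounded number of terms. In particular, such a section occurs in an explicit list of $d^{O_X(1)}$ candidates.

**Remark 2.** We follow Poonen [Poo04] in dividing points into three classes and in using $p$-th powers to make a polynomial and its derivatives vary independently. His argument measures a point by its degree. It adapts to perturbations of an arbitrary form, but the number of terms then grows with $\log d$. To obtain a bounded number of terms, we measure a point instead by how concentrated the value of a random sparse polynomial is there. Lemma 3 below shows that few points have large concentration. ∎

Theorems 1–3 are proved in Sections 3–5, respectively. The proof of Theorem 1 uses Theorem 2, whose proof is independent of Section 3. We have not tried to optimize the constants.

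## 2. Background Tools

We use the following standard forms of Bézout's Theorem. The degree of a projective algebraic set is the sum of the degrees of its irreducible components.

**Lemma 1.** [Ful98, Prop. 8.4 and Ex. 12.3.1] *Work over an algebraically closed field $\bar k$.*

1. *The intersection of an algebraic set $V\subseteq\mathbb P^r$ with $j$ hypersurfaces of degree at most $\Delta$ has at most $\Delta^j\deg V$ irreducible components.*
2. *If $u,v\in\bar k[x,y]$ are nonzero and coprime, then $\dim\bar k[x,y]/(u,v)\le\deg u\cdot\deg v$. Equality holds if the two projective curves do not meet at infinity.* ∎

We also need the size of a sum of subfields. Let $\varphi$ denote Euler's function.

**Lemma 2.** *Let $\mathcal D$ be a finite nonempty set of positive integers that is closed under taking divisors. Then the subspace $V_{\mathcal D}:=\sum_{n\in\mathcal D}\mathbb F_{q^n}$ of $\overline{\mathbb F}_q$ has dimension $\sum_{n\in\mathcal D}\varphi(n)$ over $\mathbb F_q$.*

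**Proof:** Let $M$ be the least common multiple of $\mathcal D$. A normal basis identifies $\mathbb F_{q^M}$ with $\mathbb F_q[T]/(T^M-1)$, with $T$ acting as Frobenius. The subfield $\mathbb F_{q^n}$ becomes the kernel of $T^n-1$. Hence
$$\dim V_{\mathcal D}=\deg\operatorname{lcm}_{n\in\mathcal D}(T^n-1).$$
Over every field we have $\gcd(T^a-1,T^b-1)=T^{\gcd(a,b)}-1$. By inclusion–exclusion, the degree above is therefore independent of the ground field. Over $\mathbb C$ it counts the roots of unity whose order lies in $\mathcal D$. ∎

Finally, we fix convenient local coordinates.

**Definition 1.** A **chart** is a smooth locally closed $U\subseteq\mathbb A^r$ over $\mathbb F_q$, of pure dimension $m$, with two properties:

- The map $(x_1,\dots,x_m):U\to\mathbb A^m$ is étale.
- If $\partial_1,\dots,\partial_m$ are the derivations on $U$ dual to $dx_1,\dots,dx_m$, then $\partial_jx_i=R_{ij}/R$ for polynomials $R_{ij}$ and $R$, with $R$ nowhere zero on $U$. ∎

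The space $\mathbb A^r$ is a chart, with $R=1$. By the Jacobian criterion, every smooth quasiprojective $X\subseteq\mathbb P^r$ of pure dimension is covered by finitely many open sets, each of which is a chart in some standard affine space $\{x_i\ne0\}$ after renumbering the coordinates.

## 3. Reducible Members of a Pencil and the Proof of Theorem 1

Put $A:=20000$, $K:=4A$, and $M:=(K+1)^2+7$. Theorem 2 will handle finite fields with $p\le d/A$. Every other field has more than $d/A$ elements. This may be too few to avoid all reducible members of a pencil, but it is enough to avoid those with two large factors.

**Proposition 1.** *Suppose $d>M$ and $\#k>d/A$. Then every $f\in k[x,y]$ of degree at most $d$ differs in at most $2M+6$ coefficients from an absolutely irreducible polynomial of degree $d$.*

**Proof:** Write $\theta:=d/\#k<A$, with $\theta=0$ if $k$ is infinite. Let $E$ be the $k$-span of
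$$x^d,\quad x^{d-1}y,\quad y^d,\quad y^{d-1},\quad y,\quad 1.$$
We modify $f$ in three steps, calling the current polynomial $g$ at each stage.

**Step 1: Small factors.** This step is needed only when $k=\mathbb F_q$ is finite. Choose $a(x)$ and $b(y)$ independently and uniformly among the polynomials of degree less than $M$.

Fix $s\in E$ and a nonconstant $u\in k[x,y]$ of degree at most $K$. On any component of the curve $u=0$, at least one of $x,y$ is nonconstant, say $x$. Distinct polynomials $a(x)$ then give distinct functions on that component. So $u$ divides $f+a+b+s$ with probability at most $q^{-M}$.

There are at most $q^{(K+1)^2+6}=q^{M-1}$ pairs $(u,s)$. We can therefore choose $g=f+a+b$ so that
$$\text{no element of }g+E\text{ has a nonconstant factor in }k[x,y]\text{ of degree}\le K.\tag{1}$$
All later changes lie in $E$.

**Step 2: The line at infinity.** First make the coefficients of $x^d$ and $x^{d-1}y$ nonzero. Let $g_d$ and $g_{d-1}$ be the homogeneous parts of $g$ of degrees $d$ and $d-1$, and put $\phi(x):=g_d(x,1)$ and $\psi(x):=g_{d-1}(x,1)$. Since $d$ and $d-1$ cannot both vanish in $k$, we have $\phi'\ne0$.

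The sets of multiple roots of $\phi+\gamma$, for $\gamma\in k$, are disjoint sets of roots of $\phi'$. So after adding a suitable multiple of $y^d$, we may assume that $\phi$ has at most $\theta$ multiple roots. Since $\#k>M/A>A>\theta$, we can then add a multiple of $y^{d-1}$ so that $\psi$ vanishes at none of them.

The projective curve $g=0$ does not contain the point at infinity with $y=0$. Any other singular point at infinity would give a common root of $\phi$, $\phi'$, and $\psi$. So the curve is now smooth along the line at infinity. Changing the coefficients of $y$ and $1$ will not affect this.

**Step 3: Critical points.** We have $g_x\ne0$. Each irreducible factor of $g_x$ over $\bar k$ divides $g_y+\beta$ for at most one $\beta\in k$. After adding a suitable multiple of $y$ to $g$, we can therefore write
$$g_x=HJ,\qquad\deg H\le\theta,\qquad\gcd(J,g_y)=1.$$
By Lemma 1, the scheme $J=g_y=0$ has length at most $d^2$. Its intersections with the curves $g+c=0$, for $c\in k$, are disjoint. So after adding a suitable constant to $g$, we have
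$$\dim\bar k[x,y]/(J,g_y,g)\le\theta d.\tag{2}$$

**Conclusion.** Suppose $g=uv$ over $\bar k$, with $\deg u=e$ and $0<e<d$. By Step 2, the curves $u=0$ and $v=0$ do not meet at infinity. Hence $u$ and $v$ are coprime, and $\mathcal R:=\bar k[x,y]/(u,v)$ has dimension $e(d-e)$.

The polynomials $g$, $g_x$, $g_y$ all vanish in $\mathcal R$. In particular $HJ=0$ in $\mathcal R$, so
$$\dim\mathcal R\le\dim\mathcal R/H\mathcal R+\dim\mathcal R/J\mathcal R.$$
The second term is at most $\theta d$ by (2). So is the first, by Lemma 1, because $u+\lambda v$ is coprime to $H$ for some $\lambda\in\bar k$. Thus
$$e(d-e)\le2\theta d.$$
For infinite $k$ this is already a contradiction.

For finite $k$, it shows that every factorization has $\min(e,d-e)\le K$. If all irreducible factors of $g$ over $\bar k$ had degree at most $K$, then some subproduct would have degree in $(K,2K]$. This is impossible, since $d>3K$. So $g$ has an irreducible factor of degree at least $d-K>d/2$. This factor is unique up to scalars, and may therefore be taken in $k[x,y]$. Its cofactor contradicts (1). ∎

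**Proof of Theorem 1:** We first prove assertion (1) for $r=2$. There are three cases.

- If $d\le M$, take $g=x^d+y$. This changes at most $\binom{M+2}{2}$ coefficients.
- If $k$ is finite and $d\ge Ap$, homogenize $f$ in degree $d$ and apply Theorem 2. A nonsingular ternary form is absolutely irreducible. Since $d\ge2$, its dehomogenization still has degree $d$.
- Otherwise $d>M$ and $\#k>d/A$, so Proposition 1 applies.

For $r>2$, perturb only the monomials in $x_1,x_2$, so that $g(x_1,x_2,0,\dots,0)$ is absolutely irreducible of degree $d$. Any factorization of $g$ restricts to a factorization of this polynomial with the same degrees. So $g$ is absolutely irreducible.

For assertion (2), apply assertion (1) to $f\bmod2$, and lift the perturbation to a polynomial $s$ with coefficients in $\{0,1\}$. Then $g:=f+s$ has degree $d$, and its reduction is absolutely irreducible of degree $d$. By Gauss' Lemma over a valuation ring of $\overline{\mathbb Q}$ above $2$, a factorization of $g$ would reduce to a factorization with the same degrees. So $g$ is absolutely irreducible. When $d\ge2A$, the second case above gives $\|s\|_1\le969$. ∎

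## 4. Values of Sparse Polynomials: Proving Theorem 2

Fix $r\ge1$ and $d\ge5000r^2p$. Set
$$\ell:=16r,\qquad L:=\lceil20r\log_2(2r)\rceil,$$
and let $N$ be the largest power of $2$ with $pN\le d$. Then $N>2500r^2$, so $N\ge9\ell^2$ and $N\ge L$.

**Definition 2.** Let $z(T)$ be the random polynomial
$$z(T):=\sum_{a=0}^{L-1}b_aT^a+\sum_{j=1}^{2\ell}T^{a_j},$$
where the $b_a\in\mathbb F_q$ and the $a_j\in\{0,\dots,N-1\}$ are independent and uniform. The **concentration** of $\alpha\in\overline{\mathbb F}_q$ is
$$\rho(\alpha):=\max_c\Pr[z(\alpha)=c].$$
For $P=(\alpha_1,\dots,\alpha_r)\in\overline{\mathbb F}_q^{\,r}$, put $\rho(P):=\min_i\rho(\alpha_i)$. ∎

### 4.1. Few Points Have Large Concentration

Every element of a field with $1/\delta$ elements containing $\mathbb F_q$ has concentration at least $\delta$. Assertion (2) below says that the total number of elements with such concentration is not much larger than $1/\delta$. Its proof bounds collisions on average by counting the roots of a nonzero difference, a device familiar from Gallagher's larger sieve [Gal71].

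**Lemma 3.**

1. *If $\alpha$ has degree at most $L$ over $\mathbb F_q$, then $z(\alpha)$ is uniform on $\mathbb F_q(\alpha)$. Otherwise $\rho(\alpha)\le q^{-L}$.*
2. *For each $\delta\in(0,1]$ there is a set $\Sigma(\delta)\subset\overline{\mathbb F}_q$, depending only on $q$, $\ell$, and $\delta$, with*
$$\#\Sigma(\delta)\le14\,\ell\,\delta^{-1-1/\ell}.$$
*If $\delta\ge2N^{-\ell/2}$, then $\Sigma(\delta)$ contains every $\alpha$ with $\rho(\alpha)>\delta$.*

**Proof:** For assertion (1), condition on the $a_j$. The powers $1,\alpha,\dots,\alpha^{L-1}$ span $\mathbb F_q(\alpha)$ in the first case, and are linearly independent in the second.

For assertion (2), let $D$ be the least power of $2$ with $D\ge3\ell(2/\delta)^{1/\ell}$. Choose $e_1,\dots,e_{2\ell}$ independently and uniformly from $\{0,\dots,D-1\}$, and put
$$w(T):=\sum_{j\le\ell}T^{e_j}-\sum_{j>\ell}T^{e_j},\qquad \mathcal E(\alpha):=\Pr[w(\alpha)=0].$$
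Define
$$\Sigma(\delta):=\{0\}\cup\{\alpha:\mathcal E(\alpha)>\delta\}.$$

We first bound the size of this set. If $w$ is the zero polynomial, then no value occurs exactly once among the $e_j$, so the $e_j$ take at most $\ell$ values. Hence
$$\Pr[w=0]\le\binom D\ell\ell^{2\ell}D^{-2\ell}\le(3\ell/D)^\ell\le\delta/2.$$
A nonzero $w$ has fewer than $D$ roots. Let $\Sigma'$ be any finite set on which $\mathcal E>\delta$. Computing the expected number of roots of $w$ in $\Sigma'$ gives
$$\delta\,\#\Sigma'\le\sum_{\alpha\in\Sigma'}\mathcal E(\alpha)\le\frac\delta2\,\#\Sigma'+D.$$
So $\#\Sigma'\le2D/\delta\le13\,\ell\,\delta^{-1-1/\ell}$, and the stated bound follows.

Now suppose $\delta\ge2N^{-\ell/2}$. Then $3\ell(2/\delta)^{1/\ell}\le3\ell\sqrt N\le N$, so $D$ divides $N$. It suffices to prove that $\rho(\alpha)\le\mathcal E(\alpha)$ for all $\alpha\ne0$.

Write $a_j=Da_j'+e_j$ with $0\le e_j<D$, and condition on the $b_a$ and the $a'_j$. Then $z(\alpha)$ is a constant plus $\sum_j\beta_j\alpha^{e_j}$. Here the $\beta_j=\alpha^{Da'_j}$ are fixed nonzero elements of $\mathbb K:=\mathbb F_q(\alpha)$, and the $e_j$ are independent and uniform.

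Let $\chi$ be a nontrivial additive character of $\mathbb K$, and put
$$\widehat\mu(\xi):=\frac1D\sum_{e=0}^{D-1}\chi(\xi\alpha^e).$$
By Fourier inversion and Hölder's inequality, $z(\alpha)$ takes any given value with conditional probability at most
$$\frac1{\#\mathbb K}\sum_{\xi\in\mathbb K}\prod_{j=1}^{2\ell}|\widehat\mu(\beta_j\xi)|\le\frac1{\#\mathbb K}\sum_{\xi\in\mathbb K}|\widehat\mu(\xi)|^{2\ell}=\mathcal E(\alpha).\qquad∎$$

### 4.2. The Random Perturbation

Let $z_{ij}$, for $1\le i\le r$ and $0\le j\le r$, be independent copies of $z$. Put
$$Z_j:=\sum_{i=1}^rz_{ij}(x_i),\qquad s:=Z_0^p+x_1Z_1^p+\dots+x_rZ_r^p.$$
Raising to the $p$-th power does not change the number of terms, so
$$\operatorname{wt}(s)\le r(r+1)(L+2\ell),\qquad\deg s\le p(N-1)+1\le d-1.\tag{3}$$
For a point $P$, let $\kappa(P):=\max_c\Pr[Z_0(P)=c]$. Conditioning on all but one summand of $Z_0$ shows that $\kappa(P)\le\rho(P)$.

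Fix a chart $U\subseteq\mathbb A^r$ of dimension $m$ and a polynomial $f$ over $\mathbb F_q$ of degree at most $d$. Set $g:=f+s$. Call $P\in U(\overline{\mathbb F}_q)$ **bad** if $g,\partial_1g,\dots,\partial_mg$ all vanish at $P$. Assertion (2) of the next lemma adapts [Poo04, Lemma 2.6].

**Lemma 4.**

1. *A given point $P$ is bad with probability at most $\kappa(P)^{m+1}$.*
2. *Suppose that only finitely many $\alpha$ have $\rho(\alpha)>\varepsilon$. Then the probability that some point $P$ with $\rho(P)\le\varepsilon$ is bad is at most $B_U(m+1)d^m\varepsilon$. Here $B_U$ depends only on $U$, and $B_{\mathbb A^r}=1$.*

**Proof:** Condition on $Z_{m+1},\dots,Z_r$, and let $h:=f+\sum_{j>m}x_jZ_j^p$. Derivations kill $p$-th powers, so
$$g=h+Z_0^p+\sum_{j=1}^mx_jZ_j^p,\qquad\partial_jg=\partial_jh+Z_j^p\quad(1\le j\le m).$$
Thus $P$ is bad for only one value of $(Z_0(P),\dots,Z_m(P))$. These variables are independent and identically distributed, which proves assertion (1).

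For assertion (2), let
$$W_j:=U\cap\{\partial_1g=\dots=\partial_jg=0\}\qquad(0\le j\le m).$$
This set depends only on $Z_1,\dots,Z_j$. Each $R\,\partial_ig$ is the restriction of a polynomial of degree at most $c_Ud$, where $c_U\ge1$ depends only on $U$ and $c_{\mathbb A^r}=1$. By Lemma 1, $W_j$ has at most $B_Ud^m$ irreducible components over $\overline{\mathbb F}_q$, where $B_U:=c_U^m\deg\overline U$.

Reveal $Z_1,\dots,Z_m,Z_0$ in this order. Suppose $j<m$ and $\dim W_j\le m-j$. Only finitely many points have $\rho(P)>\varepsilon$. So on each component of $W_j$ of dimension $m-j$ we can choose a point with $\rho(P)\le\varepsilon$, before revealing $Z_{j+1}$. The function $\partial_{j+1}g$ vanishes at such a point with probability at most $\varepsilon$. Hence $\dim W_{j+1}\le m-j-1$, except with probability at most $B_Ud^m\varepsilon$.

If all $m$ steps succeed, then $W_m$ consists of at most $B_Ud^m$ points. At each of those with $\rho(P)\le\varepsilon$, the probability over $Z_0$ that $g(P)=0$ is at most $\varepsilon$. Adding the $m+1$ failure probabilities finishes the proof. ∎

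### 4.3. Adding Up the Bad Points

**Proposition 2.** *Let $U=\mathbb A^r$. For every $f$ over $\mathbb F_q$ of degree at most $d$, the polynomial $f+s$ has no bad point with probability greater than $1/6$.*

**Proof:** Put $\varepsilon:=2d^{-2r}$. Call a point $P$

- **low** if all its coordinates have degree at most $L$ over $\mathbb F_q$;
- **high** if it is not low and $\rho(P)\le\varepsilon$;
- **intermediate** otherwise.

**Low points.** Let $\mathcal D$ be the set of all divisors of the degrees of the coordinates of $P$, and let $e:=\max\mathcal D$. By Lemma 3(1), $Z_0(P)$ is uniform on $V_{\mathcal D}$. So $P$ is bad with probability at most $(\#V_{\mathcal D})^{-r-1}$.

At most $(\#V_{\mathcal D})^r$ points give the same $\mathcal D$, since their coordinates lie in $V_{\mathcal D}$. They fall into Galois orbits of size at least $e$, and conjugate points are bad simultaneously. By Lemma 2, the probability that one of them is bad is at most
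$$\frac1{e\,\#V_{\mathcal D}}\le\frac{2^{-e}}e\prod_{n\in\mathcal D,\ n\nmid e}2^{-\varphi(n)}.$$
Now sum over $\mathcal D$, using $\varphi(2)=1$ and $\varphi(n)\ge2$ for $n\ge3$. The probability that some low point is bad is at most
$$\sum_{e\ge1}\frac{2^{-e}}e\prod_{n<e,\ n\nmid e}\bigl(1+2^{-\varphi(n)}\bigr)\le\frac12+\frac18+\sum_{e\ge3}\frac{2^{-e}}3\cdot\frac32\Bigl(\frac54\Bigr)^{e-3}=\frac{19}{24}.$$

**Intermediate points.** Suppose first that $N<d^{1/4}$. Then $q\ge p>d/(2N)>d^{1/4}$, so $q^{-L}\le d^{-5r}<\varepsilon$. By Lemma 3(1), every $\alpha$ with $\rho(\alpha)>\varepsilon$ has degree at most $L$. In this case there are no intermediate points.

Suppose instead that $N\ge d^{1/4}$. Then $\varepsilon\ge2N^{-\ell/2}$, so Lemma 3(2) applies to every $\delta\in[\varepsilon,1]$. An intermediate point has $\rho(P)\le2^{-L}$, so it satisfies
$$2^{-n-1}<\rho(P)\le2^{-n}$$
for some $n\ge L$. All its coordinates then lie in $\Sigma(\max(2^{-n-1},\varepsilon))$. Since $\ell=16r$, the number of such points is at most
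$$(224r)^r\,2^{(n+1)(r+1/16)}.$$
Each is bad with probability at most $2^{-n(r+1)}$. So the probability that some intermediate point is bad is at most
$$2^{1/16}(448r)^r\sum_{n\ge L}2^{-15n/16}\le3(448r)^r(2r)^{-18r}\le3(2r)^{-9r}<\frac1{100}.$$

**High points.** In both cases above, only finitely many $\alpha$ have $\rho(\alpha)>\varepsilon$. By Lemma 4(2), some high point is bad with probability at most
$$(r+1)d^r\varepsilon=2(r+1)d^{-r}<\frac1{100}.$$

The three bounds add up to less than $5/6$. ∎

**Proof of Theorem 2:** We use induction on $r$, keeping $d$ fixed. The hypothesis on $d$ persists when $r$ decreases. For $r=0$, the form $cx_0^d$ is nonsingular exactly when $c\ne0$, which takes at most one change.

For $r\ge1$, first change monomials not involving $x_0$ so that $F(0,x_1,\dots,x_r)$ becomes nonsingular. Then apply Proposition 2 to $f:=F(1,x_1,\dots,x_r)$, and choose $s$ so that there is no bad point. Set
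$$G:=F+x_0^d\,s(x_1/x_0,\dots,x_r/x_0).$$
By construction, $G$ has no singular point with $x_0\ne0$. By (3), the added form is divisible by $x_0$. So the restriction of $G$ to $x_0=0$ is still nonsingular, and $G$ has no singular point on that hyperplane either.

By (3), the total number of changes is at most
$$1+\sum_{j=1}^rj(j+1)\bigl(\lceil20j\log_2(2j)\rceil+32j\bigr)\le107\,r^4\log_2(2r).$$
For $r=2$, the left side equals $1+104+864=969$. ∎

## 5. The Proof of Theorem 3

We may assume $r\ge1$. Cover $X$ by finitely many charts, and keep the notation of Section 4. Implied constants below depend only on $X\subseteq\mathbb P^r$ and $q$.

For each standard affine space $\{x_i\ne0\}$, take an independent copy of $s$ in its coordinates, and let $S_i$ be its homogenization in degree $d$. We will take
$$S:=S_0+\dots+S_r+S_*,$$
where $S_*$ is a further independent random form, defined below.

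The form $F+S$ is transverse to $X$ exactly when no chart contains a bad point. When studying a chart inside $\{x_i\ne0\}$, we condition on all summands of $S$ other than $S_i$. The distribution of $s$ is invariant under permutations of the variables, so Lemma 4 applies, uniformly in $F$.

Put $\varepsilon:=2N^{-\ell/2}=O(d^{-8r})$. By Lemmas 3(2) and 4(2), the probability that some chart has a bad point with $\rho(P)\le\varepsilon$ is $O(d^{m-8r})$. This is less than $\eta/3$ for large $d$.

Next consider the points of a chart $U$ with $\rho(P)>\varepsilon$ and $2^{-n-1}<\rho(P)\le2^{-n}$. The étale map $U\to\mathbb A^m$ has fibers of bounded size. So by Lemma 3(2), there are $O(2^{nm(1+1/\ell)})$ such points. Since $m/\ell\le1/16$, Lemma 4(1) shows that one of them is bad with probability $O(2^{-15n/16})$.

We can therefore fix $n_0$, independently of $d$, so that the probability that some chart has a bad point with $\varepsilon<\rho(P)\le2^{-n_0}$ is less than $\eta/3$.

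For large $d$, every remaining point has all its coordinates in $\Sigma(2^{-n_0})$, a finite set independent of $d$. Fix $e$ so that all these points have degree at most $e$, and so that
$$\Pi_e:=\prod_{\substack{P\in X\text{ closed}\\ \deg P\le e}}\bigl(1-q^{-(m+1)\deg P}\bigr)$$
is within $\eta/3$ of $\zeta_X(m+1)^{-1}$.

Let $Y\subseteq X$ be the union of the first-order neighborhoods of the closed points of degree at most $e$. This is a finite scheme independent of $d$. By Serre's vanishing theorem, forms of degree $d$ surject onto $H^0(Y,\mathcal O_Y(d))$ for large $d$. Choose monomials of degree $d$ whose images form a basis of this space, and let $S_*$ be a uniformly random linear combination of them.

The number of these monomials is $\dim H^0(Y,\mathcal O_Y)$, which is independent of $d$. Together with (3), this bounds $\operatorname{wt}(S)$ by a constant $C(X,\eta)$.

The restriction of $F+S$ to $Y$ is uniformly distributed. The first-order neighborhood of a closed point $P$ contributes dimension $(m+1)\deg P$, and $P$ is bad exactly when the restriction to this neighborhood vanishes. So the probability that no point of degree at most $e$ is bad equals $\Pi_e$.

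The probability that any other point is bad is less than $2\eta/3$. Hence the probability that $F+S$ is transverse to $X$ lies in $(\Pi_e-2\eta/3,\ \Pi_e]$, and the theorem follows. ∎
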